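# Tunneling plateau and sector switching in the return probability below an excited-state quantum phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corps and Relaño argued that, for quenches ending below the excited-state quantum phase transition (ESQPT) of a collective system, the two parity components of the return amplitude coincide, which would forbid the sector-crossing mechanism for dynamical phase transitions (DPTs). We determine how far this holds in the fully connected transverse-field Ising model. For every such quench we prove that the two components differ by an exponentially small amount. For quenches to zero field, the optimal exponent is the tunneling action $S$ of the initial Hamiltonian. The return amplitude can itself become this small. For initial fields $\sqrt{2/e}<h/\lambda<1$ and zero final field, we obtain the rate function exactly at all times. It reaches $2S$ through a continuous DPT with exponent $3/2$ and stays constant until a kink. On this plateau the parity components cross extensively often, and the opposite ground state becomes more probable than the initial one, although the magnetization keeps its sign. The plateau, its onset and the crossings persist for a small nonzero final field.

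## I. Introduction

After a quantum quench, the exponential rate of the return probability may be non-analytic at certain times [1]. These singularities are called DPTs-II, to distinguish them from transitions of a dynamical order parameter. When the initial ground state is degenerate, they can arise from a change of the ground-state sector that dominates the return probability [2,3]. Long-range models also show anomalous kinks, which follow the first minimum of the rate and are unrelated to zeros of the order parameter [4].

Corps and Relaño [5,6] connected these phenomena to the ESQPT, using an operator $\hat{\mathcal C}$ that is conserved below the critical energy $E_c$ [7]. Their main analytical result is that the even and odd return amplitudes are equal if $E<E_c$. They concluded that the sectors cannot cross there, and that the survival and return probabilities coincide. They also identified $E<E_c$ with the anomalous phase. The equality, however, holds only in the thermodynamic limit (TL), where the amplitudes themselves vanish exponentially. The conclusions depend on the size of the error, which was not estimated.

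Other work has approached the same model through complex saddle points [8], phase-space geometry [9], caustics and Poisson resummation [10], and complex-time zeros [11,12]. These studies are semiclassical, approximate or numerical. We know of none that controls the difference between the parity sectors on the scale of the return amplitude.

Here we obtain that control. We bound the error for all quenches below the ESQPT, and we solve a family of quenches in which the error is as large as the amplitude. In this family the three conclusions above fail. Poisson summation and complex saddles are used in the spirit of [8,10]. The new ingredients are an entire interpolation of the exact ground states and a convexity property that identifies the contributing saddle at every time.

Section II fixes the notation. Section III introduces the model and derives its ground states at complex magnetization. Section IV contains the results and their proofs, and Sec. V concludes.

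## II. Generic setup

Let $\psi_\pm$ be the lowest even and odd eigenstates of the initial Hamiltonian, and let $\hat U(t)$ be the evolution operator after the quench. As in [5], the initial state is

$$\sqrt\alpha\,\psi_++e^{i\phi}\sqrt{1-\alpha}\,\psi_-,\qquad 0<\alpha<1. \tag{1}$$

With $f_\pm=\langle\psi_\pm|\hat U(t)|\psi_\pm\rangle$, the parity-projected return probabilities and the survival probability are

$$\mathcal L_+=\alpha|f_+|^2,\quad \mathcal L_-=(1-\alpha)|f_-|^2,\quad \mathrm{SP}=|\alpha f_++(1-\alpha)f_-|^2. \tag{2}$$

We set $\mathcal L=\mathcal L_++\mathcal L_-$, $r_N=-N^{-1}\ln\mathcal L$ and $r=\lim_{N\to\infty}r_N$.

The broken-symmetry states $R,L=(\psi_+\pm\psi_-)/\sqrt2$ define

$$G_R=\langle R|\hat U|R\rangle=\tfrac12(f_++f_-),\qquad G_L=\langle L|\hat U|R\rangle=\tfrac12(f_+-f_-). \tag{3}$$

For the initial state $R$, one has $\mathrm{SP}=|G_R|^2$ and $\mathcal L=|G_R|^2+|G_L|^2$. Reference [2] compares $|G_R|^2$ with $|G_L|^2$, while Ref. [5] compares $\mathcal L_+$ with $\mathcal L_-$. We treat both pairs. Below, $C$ and $c$ denote positive constants independent of $N$.

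## III. Model

We take $\hat H=-\lambda\hat J_x^2/N+h\hat J_z$ in the sector $j=N/2$, with $N$ even. Setting $\lambda=1$ fixes the unit of time and leaves the parameter $g=h/\lambda$. In the eigenbasis of $\hat J_x$, with suitable phases,

$$(\hat H_g\psi)(m)=-\frac{m^2}{N}\psi(m)-\kappa_m\psi(m+1)-\kappa_{m-1}\psi(m-1), \tag{4}$$

where $\kappa_m=\frac g2\sqrt{(j-m)(j+m+1)}$. Parity is the reflection $m\to-m$. By the Perron–Frobenius theorem, we may take $\psi_\pm(m)>0$ for $m>0$. The quench is $g\to g_f$, with $0<g<1$ and $g_f\ge0$.

### A. Semiclassical analysis

On the unit sphere, the classical energy per $j$ is $-x^2/2+gz$. Its minima are at $x=\pm x_0$, $z=-g$, and the ESQPT lies at energy $-g$. We write

$$x_0=\sqrt{1-g^2},\qquad S=\operatorname{artanh}x_0-x_0, \tag{5}$$

where $S$ is the known tunneling exponent of the doublet [13,14]. The quench ends below the ESQPT when $-x_0^2/2-gg_f<-g_f$, that is, when

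$$g_f<(1+g)/2. \tag{6}$$

We also need the odd function

$$W(x)=(1+x)\ln(1+x)-(1-x)\ln(1-x)-2x(1+\ln g). \tag{7}$$

Its derivative is $W'=\ln[(1-x^2)/g^2]$. On $[0,1]$ it is concave, with maximum $W(x_0)=2S$.

### B. Ground states at complex magnetization

Write $x=\xi+iy$, and let $w(m)=\binom{2j}{j+m}$, continued to an entire function. Define

$$\beta(x)=\frac{\Gamma(j+jx+1)}{(gj)^{jx}\,(x+x_0)}.$$

**Lemma 1.** There are entire functions $b_\pm$, respectively even and odd, with $\psi_\pm(m)=\sqrt{w(m)}\,b_\pm(m)$ at the integers $|m|\le j$. For suitable $N$-dependent constants $Z_\pm>0$:

(a) $b_\pm(jx)=Z_\pm\beta(x)[1+o(1)]$, uniformly on compact subsets of $\xi>0$.

(b) On some strip $|\xi|<\eta$, $|y|<2$, one has $b_\pm(jx)=B_\pm(x)\pm B_\pm(-x)$. Here $B_\pm$ is holomorphic and equals $Z_\pm\beta[1+o(1)]$ uniformly.

*Proof. Step 1: interpolation.* On $b=\psi/\sqrt w$, the Hamiltonian acts as

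$$(\mathsf Hb)(m)=-\frac{m^2}{N}b(m)-\frac g2\big[(j-m)b(m+1)+(j+m)b(m-1)\big]. \tag{8}$$

We use the standard map from the spin to a particle [13]. If $\psi$ has energy $E$, then $\Phi(u)\propto\sum_m\sqrt{w(m)}\,\psi(m)e^{mu}$ obeys $\mathsf D\Phi=E\Phi$, with

$$\mathsf D=-N^{-1}\partial_u^2+g\sinh u\,\partial_u-gj\cosh u .$$

This operator is symmetric for the weight $e^{-Ng\cosh u}$, and $\mathsf De^{mu}=\mathsf He^{mu}$. Hence the entire function

$$\hat b(m)=\int_{-\infty}^{\infty}\Phi(u)\,e^{-Ng\cosh u+mu}\,du \tag{9}$$

satisfies $\mathsf H\hat b=E\hat b$. The spectrum of (4) is simple, and $\sum_m\sqrt w\,\psi\,\hat b\propto\int\Phi^2e^{-Ng\cosh u}du>0$. So a positive multiple of $\hat b$ interpolates $\psi/\sqrt w$.

The function $\Psi=e^{-jg\cosh u}\Phi$ solves

$$-\Psi''+(j^2s^2+js)\Psi=j\nu\Psi,\qquad s=1-g\cosh u, \tag{10}$$

with $\nu=2E+j(1+g^2)+1$. By the harmonic approximation theorem [15], the eigenvalues of $-\partial_u^2+j^2s^2$, divided by $j$, converge to $x_0,x_0,3x_0,3x_0,\dots$. The same is true for (10), because $|js|\le\varepsilon j^2s^2+1/(4\varepsilon)$ for every $\varepsilon>0$. Since $\Psi_+$ has no node and $\Psi_-$ has one, $\nu_\pm\to x_0$. All other levels of $\hat H_g$ lie at least $x_0-o(1)$ above the doublet.

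*Step 2: amplitude.* For either ground state, write $\Psi=e^{j(u-g\sinh u)}a(\zeta)$ with $\zeta=e^{-u}$. Then $a$ is entire, and we normalize it by $a(0)=1$. Equation (10) becomes

$$j^{-1}\partial_u^2a+2s\,\partial_ua+(g\zeta-1+\nu)a=0. \tag{11}$$

Let $Q=s^2+(s-\nu)/j$ and $M=\Psi(0)+\Psi'(0)/j$. On the segment $u\in i[-\pi,\pi]$, $Q$ is real and bounded below by a positive constant. Hence $|\Psi|^2+|\Psi'|^2/(j^2Q)$ varies there by a bounded factor. This gives $|a|\le CM$ on the unit circle, and therefore on the unit disc.

For a lower bound, take a small $u_1>0$. On $[0,u_1]$ both $\Psi$ and $\Psi'$ are nonnegative, and $Y=\Psi'+j\sqrt Q\,\Psi$ obeys $Y'\ge(js-C)Y$. Thus

$$\partial_ua+j(s+\sqrt Q)\,a\ge cjM\quad\text{at } u=u_1.$$

Cauchy's estimate gives $\partial_ua=O(M)$ there, so $a(e^{-u_1})\ge cM$.

By Montel's theorem, $a/M$ has subsequential limits in the disc, and none is identically zero. Each solves the limit of (11), whose solutions are the multiples of $1/(1-\zeta_0\zeta)$ with $\zeta_0=g/(1+x_0)$. Since $a(0)=1$, it follows that $a$ is uniformly bounded on the closed disc. It converges to $1/(1-\zeta_0\zeta)$ locally uniformly inside.

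*Step 3: saddle point.* Shift the contour in (9) to $\operatorname{Im}u=\theta=\arg(1+x)$. With $v=ge^u$, its right half gives

$$g^{-j-m}\int_{ge^{i\theta}}^{\infty e^{i\theta}}v^{j+m-1}e^{-jv}a(g/v)\,dv .$$

On this ray, $|v^{j+m}e^{-jv}|$ has a single maximum, at the saddle $v=1+x$. The saddle is interior whenever $|1+x|>g$, and there $a\to(1+x)/(x+x_0)$. Comparison with Euler's integral by Laplace's method gives $j^{-1}(gj)^{-j}\beta(x)[1+o(1)]$.

On the left half, the modulus of the integrand is that at the mirror point times $e^{-2j\xi|\operatorname{Re}u|}$. It is therefore exponentially smaller for $\xi>0$, which proves (a).

For (b), split (9) at $u=\operatorname{artanh}x$, and let $B_\pm(x)$ be the right part with the normalization of $b_\pm$. The splitting point is holomorphic and odd in $x$, so the left part is $\pm B_\pm(-x)$. This point lies within $O(\eta)$ of $i\theta$, where the integrand is below its saddle value by a factor $e^{-cj}$. For small $\eta$ the connecting segment is negligible. ∎

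Set $p_\pm(x)=w(jx)\,b_\pm(jx)^2$. Stirling's formula gives, in the strip,

$$p_\pm(x)\simeq\frac{\mathcal N e^{-NS}}{\sqrt j}\left[A(x)e^{jW(x)}\pm\frac{2}{x_0^2-x^2}+A(-x)e^{-jW(x)}\right], \tag{12}$$

$$A(x)=\frac{1}{(x+x_0)^2}\sqrt{\frac{1+x}{1-x}},\qquad \mathcal N=\frac{2x_0^{5/2}}{\sqrt\pi\,(1+x_0)} .$$

Each term carries a holomorphic factor $1+o(1)$. For $\eta/2\le\xi<1$ the first term alone applies. The prefactor follows from $\sum_m\psi_\pm(m)^2=1$, by Laplace's method at $\pm x_0$.

Two features of (12) will matter. First, *all three terms have exponential size $e^{-NS}$ along the imaginary axis.* Second, $\operatorname{Re}W\ge0$ for small $\xi\ge0$, so the first term bounds the other two there, up to a constant.

## IV. DPT-II: Return probability

### A. Accuracy of the parity identity

**Result 1.** (a) Under condition (6), there are $C,\sigma>0$ such that, for all $t\ge0$,

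$$|f_+(t)-f_-(t)|\le C(1+t)e^{-\sigma N}. \tag{13}$$

(b) For $g_f=0$ and any $0<g<1$, $\ \sup_t|f_+-f_-|=e^{-NS+o(N)}$.

*Proof of (a).* Let $\hat O$ be $\hat H_g$, $\hat H_{g_f}$ or $\hat J_x$. Let $|\omega\rangle$ be a spin coherent state, with classical value $jO(\omega)$. The operator $\hat O-jO(\omega)$ changes the number of spins flipped relative to $\omega$ by at most two. On states with at most $2l$ flips, its norm is at most $C\sqrt{jl}$. Hence $\|(\hat O-jO(\omega))^n|\omega\rangle\|\le(C^2jn)^{n/2}$. Markov's inequality with $n=\lfloor j\varepsilon^2/(eC)^2\rfloor$ yields

$$\big\|\mathbb 1\big(|\hat O/j-O(\omega)|>\varepsilon\big)|\omega\rangle\big\|\le Ce^{-c\varepsilon^2N}. \tag{14}$$

Expand in coherent states and apply (14). Up to exponentially small errors, $\psi_\pm$ involve only points near the two minima. Likewise, the states $|m\rangle$ with $|m|\le1$ involve only points near $x=0$. By (6), the final classical energies of these two sets are disjoint and separated by a gap. Applying (14) to $\hat H_{g_f}$, we obtain $|\langle m|\hat U(t)|\psi_\pm\rangle|\le Ce^{-cN}$ for $|m|\le1$ and all $t$.

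Let $\hat{\mathcal C}=\operatorname{sign}\hat J_x$. Its commutator with either Hamiltonian has norm $O(N)$ and acts only on $|m|\le1$. So $(\hat H_g-E_+)\hat{\mathcal C}\psi_+$ is exponentially small. Since $\hat{\mathcal C}\psi_+$ is odd, the gap found in Lemma 1 gives $\|\hat{\mathcal C}\psi_+-\psi_-\|\le Ce^{-cN}$. Duhamel's formula gives $\|[\hat U(t),\hat{\mathcal C}]\psi_+\|\le Cte^{-cN}$. Together with $\|\hat{\mathcal C}^2\psi_+-\psi_+\|=\psi_+(0)$, these bounds imply (13).

*Proof of (b).* Now $f_+-f_-=\sum_m(\psi_+^2-\psi_-^2)e^{itm^2/N}$. Its time average is $\psi_+(0)^2=e^{-NS+o(N)}$, which is the lower bound.

For the upper bound, let $q_m=\psi_-(m)/\psi_+(m)$ for $m\ge0$. Summing the Wronskian identity for (4) gives

$$q_{l+1}-q_l=\frac{(E_--E_+)\sum_{l'>l}\psi_+(l')\psi_-(l')}{\kappa_l\,\psi_+(l)\psi_+(l+1)} . \tag{15}$$

By Lemma 1, $\psi_+(m)^2=e^{j[W(m/j)-2S]+o(N)}$, and $\psi_-^2$ obeys the same upper bound. Taking $l=0$ shows that $0<E_--E_+\le e^{-NS+o(N)}$. So $q_m$ increases, and normalization forces $q_j>1$.

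Wherever $q_m<1$, we then have $\psi_+^2-\psi_-^2\le2\psi_+(m)^2(q_j-q_m)$. Each term of (15) with $l\ge m$, multiplied by $\psi_+(m)^2$, is at most $e^{-NS+o(N)}$. For $l\le jx_0$ this holds because $W$ increases. For $l>jx_0$ it holds because $W$ decreases, so that the tail sum is at most $e^{o(N)}\psi_+(l)^2$. Finally, $\sum_m|\psi_+^2-\psi_-^2|$ is twice the sum of the positive parts. ∎

Thus $f_+/f_-\to1$ and $\mathrm{SP}/\mathcal L\to1$ at every time at which $\limsup r_N<2\sigma$. This is a rigorous form of the result of [5]. We now show that the condition cannot be dropped.

### B. Exact rate function

From here on, $\sqrt{2/e}<g<1$. In this subsection and the next, $g_f=0$. Then $\hat{\mathcal C}$ is exactly conserved, and every level except $m=0$ is an exactly degenerate doublet below $E_c=0$.

Let $T=2\pi/x_0$ be the classical period, and let $D=\{|x|<1,\ \xi>0\}$. Define

$$t_1=\min_{0<y\le1}\ \frac1y\ln\frac{1+y^2}{g^2}. \tag{16}$$

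Because $g^2>2/e$, the minimizer $y_*$ is less than one, and $t_1=2y_*/(1+y_*^2)<1$.

**Result 2.** At every $t\ge0$ other than the singular times listed below, $r_N(t)$ converges to

$$r(t)=2S-\max\Big\{0,\ \max_x\Big[\ln\Big|\frac{1+x}{1-x}\Big|-2\xi+t\xi y\Big]\Big\}. \tag{17}$$

The inner maximum runs over the roots of $1-x^2=g^2e^{-itx}$ in $D$, if there are any. Moreover:

(i) On $[0,t_1)$, $r$ is analytic and increasing, and as $t\uparrow t_1$,

$$2S-r(t)\sim\frac23\,\frac{y_*^{3/2}(1+y_*^2)}{\sqrt{1-y_*^2}}\,(t_1-t)^{3/2}. \tag{18}$$

(ii) There is a time $t_2\in(3\pi/2,T)$ such that $r=2S$ on $[t_1,t_2]$, and $r$ has a kink at $t_2$.

(iii) After $t_2$, $r$ vanishes at the multiples of $T$. It has exactly one kink between consecutive positive multiples and is analytic elsewhere.

At nonsingular times outside $[t_1,t_2]$, $f_+/f_-\to1$.

*Proof. Step 1: Poisson summation.* We have $f_\pm=\sum_m\varphi(m/j)$ with the even entire function $\varphi=p_\pm e^{ijtx^2/2}$. Since $W(1)=2\ln(2/eg)<0$, we can choose $X\in(x_0,1)$ with $W(X)<0$. We adjust it by $O(1/j)$ so that $jX$ is a half-integer. The terms with $m=0$ or $|m|>jX$ contribute $O(j^{-1/2}e^{-NS})$.

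For any positive integer $K$, the residue theorem gives

$$\sum_{0<m<jX}\varphi(m/j)=j\sum_{|k|<K}\int_{1/2j}^X\varphi\,e^{-2\pi ijkx}dx+j\sum_\pm\int_{\Gamma_\pm}\frac{\varphi\,e^{\pm2\pi ijKx}}{1-e^{\pm2\pi ijx}}dx .$$

Here $\Gamma_\pm$ are rectangular paths from $1/2j$ to $X$, of height $\pm1/2$. The denominators are bounded away from zero on them. For large fixed $K$, Eq. (12) bounds these two integrals by $O(j^{-1/2}e^{-NS})$, which is the contribution of their left sides. Hence

$$f_\pm=2j\sum_{|k|<K}\int_0^X\varphi\,e^{-2\pi ijkx}dx+O(j^{-1/2}e^{-NS}). \tag{19}$$

*Step 2: a minimax problem.* The leading exponent of the $k$th integrand is

$$F_k=W+\tfrac i2tx^2-2\pi ikx,\qquad \operatorname{Re}F_k''=-\frac{2\xi(1-|x|^2)}{|1-x^2|^2}. \tag{20}$$

We temporarily allow $k$ to be real. In $D$, $\operatorname{Re}F_k$ is strictly concave in $\xi$ and strictly convex in $y$. Integrating (20) along a segment, as in the Noshiro–Warschawski univalence criterion, gives

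$$\operatorname{Re}\frac{F_k'(x)-F_k'(x')}{x-x'}<0 \tag{21}$$

for $x\in D$ and any other $x'$ in $D$ or on its diameter. So $F_k$ has at most one critical point $z_k=\xi_k+iy_k$ in $D$. For integer $k$, these are the roots in (17), and the bracket there is $\operatorname{Re}F_k(z_k)$.

Define

$$M_k(\xi)=\min_{y^2\le1-\xi^2}\operatorname{Re}F_k(\xi+iy),\qquad \mu_k=\max_{0\le\xi\le1}M_k(\xi).$$

Note that $M_k(0)=-2\pi|k|$ and $M_k\le W$. At the two ends of a vertical chord, $\partial_y\operatorname{Re}F_k=\pm\arcsin\xi-(t\xi-2\pi k)$. The minimizer is therefore interior exactly when $|t\xi-2\pi k|<\arcsin\xi$. Otherwise it lies on the circle, and for $\xi>0$

$$M_k(\xi)\le\operatorname{artanh}\xi+\xi\ln\big(2\sqrt{1-\xi^2}\big)-2\xi(1+\ln g)\le\xi\ln\frac{2}{eg^2}<0 . \tag{22}$$

The second inequality holds because $\operatorname{artanh}\xi+\xi\ln\sqrt{1-\xi^2}$ has derivative at most one.

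Consequently, a nonnegative maximum of $M_k$ at some $\xi>0$ has an interior minimizer, which must be $z_k$. This maximum is unique and nondegenerate, since $M_k''=-|F_k''|^2/\partial_y^2\operatorname{Re}F_k<0$ there. Conversely, $\operatorname{Re}F_k(z_k)=M_k(\xi_k)\le\mu_k$ whenever $z_k$ exists. As $\mu_0\ge0$, the right side of (17) equals $2S-\max_{k\in\mathbb Z}\mu_k$.

*Step 3: dependence on $t$ and $k$.* Where $\mu_k>0$, it is analytic in $t$ and $k$, and

$$\partial_t\mu_k=-\xi_ky_k,\qquad\partial_k\mu_k=2\pi y_k,\qquad \operatorname{sign}y_k=\operatorname{sign}(t-kT). \tag{23}$$

The last relation is (21) with $x'=x_0$. The same formulas give the one-sided derivatives where $\mu_k=0$ and $k\ne0$. Thus $\mu_k$ grows as $(t,k)$ approaches the line $t=kT$, on which it equals $2S$. Only the two integers adjacent to $t/T$ can dominate.

For $k=0$, consider the function

$$\gamma(y)=F_0'(iy)=\ln[(1+y^2)/g^2]-ty,$$

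which is real and strictly convex on $[-1,1]$. We have $\operatorname{Re}F_0=\xi\gamma(y)+O(\xi^3)$.

- If $t<t_1$, then $\gamma>0$, so $\mu_0>0$.
- If $t\ge t_1$, then $\gamma$ has a first zero $\bar y\in(0,1)$. Equation (21) with $x'=i\bar y$ excludes a critical point in $D$, so $M_0(\xi)<0$ for all $\xi>0$.

Expanding at the double zero of $\gamma$ gives $z_0=iy_*+[2y_*(t_1-t)/\gamma''(y_*)]^{1/2}+O(t_1-t)$. With (23), this yields (18).

For integer $k<0$, Eq. (22) applies at every $\xi>0$, so $\mu_k<0$. The same holds for $k=1$ when $t\le3\pi/2$. By (23), $\mu_1$ then crosses zero exactly once before $T$, with positive slope. This defines $t_2$, and all $\mu_k$ with $k\neq0$ are negative before it.

For $k\ge1$ and $t\ge kT$, we have $\mu_k\ge M_k(2\pi k/t)=W(2\pi k/t)>0$. On $(kT,(k+1)T)$, $\mu_k$ decreases from $2S$, while $\mu_{k+1}$, once positive, increases to $2S$. They cross once, with slopes of opposite sign. This proves the stated shape of (17).

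*Step 4: contours.* We deform the $k$th contour in (19) into three legs.

1. Go from $0$ along the imaginary axis to the start of the curve of minimizers. Here $\operatorname{Re}F_k=-2\pi|k||y|$.
2. Follow that curve to $\xi=X$. Here $\operatorname{Re}F_k\le\mu_k$. Away from a saddle, the curve may be replaced by a nearby polygon.
3. Return vertically to $X$. Here $\operatorname{Re}F_k\le W(X)<0$, by convexity.

Suppose that one $\mu_k$ is positive and exceeds all the others. Laplace's method at $z_k$ then gives

$$f_\pm=2\mathcal N A(z_k)\sqrt{-2\pi/F_k''(z_k)}\;e^{-NS+jF_k(z_k)}[1+o(1)],$$

with the same nonzero prefactor for both parities. This proves convergence outside the plateau. Convergence on the plateau follows from Result 3, whose proof uses only the steps above. ∎

### C. The plateau

**Result 3.** Locally uniformly for $t_1<t<t_2$,

$$G_L=\frac{4\sqrt{2x_0}\,e^{i\pi/4}}{(1+x_0)\sqrt t}\,e^{-NS}[1+o(1)],\qquad \frac{G_R}{G_L}=\frac{e^{i\Theta_N}}{\rho}+o(1). \tag{24}$$

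Here $\Theta_N=j\operatorname{Im}F_0(i\bar y)+\arg A(i\bar y)$, so that $\partial_t\Theta_N=-j\bar y^2/2+O(1)$, and

$$\rho(t)=\Big(1+\frac{\bar y^2}{x_0^2}\Big)\sqrt{1-\frac{2\bar y}{t(1+\bar y^2)}} . \tag{25}$$

The ratio $\rho$ tends to zero as $t\downarrow t_1$, and $\rho>1$ for $3/2\le t<t_2$.

*Proof.* For $k\ne0$ we have $\mu_k<0$. The contours of Step 4 then give $O(j^{-1/2}e^{-NS})$, which comes from the first leg.

For $k=0$, choose $y'\in(\bar y,1)$ with $\gamma(y')<0$. Go from $0$ to $iy'$, make a short horizontal step, and join the curve of minimizers vertically. Beyond $iy'$ we have $\operatorname{Re}F_0\le-c\xi$, so that part is also $O(j^{-1/2}e^{-NS})$.

On the segment from $0$ to $iy'$, the three terms of (12) are oscillatory. Their amplitudes converge with all derivatives, by Cauchy's estimates.

- The first term has phase derivative $\gamma(y)$. It is stationary only at $\bar y$, where $\gamma'<0$.
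- The second has phase $-ty^2/2$, which is stationary at the endpoint $0$.
- The third has phase derivative $-\ln[(1+y^2)/g^2]-ty<0$ and no stationary point.

The method of stationary phase gives

$$f_\pm=2\sqrt{2\pi}\,\mathcal N e^{i\pi/4}e^{-NS}\left[\frac{A(i\bar y)\,e^{jF_0(i\bar y)}}{\sqrt{|\gamma'(\bar y)|}}\pm\frac{1}{x_0^2\sqrt t}+o(1)\right].$$

Since $|A(i\bar y)|=1/(x_0^2+\bar y^2)$, this is (24) and (25). As $t\downarrow t_1$, $\gamma'(\bar y)\to0$, so $\rho\to0$.

For the last claim, put $\chi=x_0^2<0.27$ and $Y=\bar y^2$. The inequality $\ln(a/b)\ge2(a-b)/(a+b)$, valid for $a\geq b>0$, gives

$$t\bar y=\ln\frac{1+Y}{1-\chi}\ge\frac{2(Y+\chi)}{2+Y-\chi}.$$

Substituting this in (25),

$$\rho^2\ge1+\frac{Y(\chi^2-Y+2\chi Y)}{\chi^2(1+Y)} .$$

So $\rho>1$ whenever $\bar y\le\chi$. This holds for $t\ge3/2$, because then $\gamma(\chi)\le\chi\big[1+\chi+\frac{\chi}{2(1-\chi)}-t\big]<0$. ∎

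**Consequence 1.** *The dominant sector can switch below the ESQPT.* For the initial state $R$, $|G_L|^2/|G_R|^2\to\rho^2$. The opposite ground state overtakes the initial one at a time in $(t_1,3/2)$. It is the more probable of the two throughout $[3/2,t_2)$, and it loses its dominance exactly at the kink $t_2$. All along, $\langle\hat J_x\rangle$ is constant and positive.

The parity components cross as well. Up to a positive factor,

$$\mathcal L_+-\mathcal L_-=(2\alpha-1)(1+\rho^2)+2\rho\cos\Theta_N+o(1).$$

For $\alpha=1/2$, this changes sign at least $cN$ times in every subinterval of the plateau. For any $\alpha\in(0,1)$, it does so near a time at which $\rho=1$.

**Consequence 2.** *The survival and return probabilities need not coincide below the ESQPT.* For the initial state $R$, $\mathrm{SP}/\mathcal L\to1/(1+\rho^2)$ on the plateau. This is less than $1/2$ on $[3/2,t_2)$.

### D. Nonzero final field

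The plateau does not depend on the exact conservation laws of the zero-field Hamiltonian.

**Result 4.** Fix a compact interval $I\subset(t_1,t_2)$. For all sufficiently small $g_f>0$:

(a) On $I$, $e^{NS}|G_L|$ converges to a positive function, so $r=2S$ with the same $S$.

(b) On $I$, $G_R/G_L=\rho^{-1}e^{i\Theta_N}+o(1)$, where $\rho$ and $\lim_N\partial_t\Theta_N/j$ differ from their zero-field values by $O(g_f)$.

(c) The plateau extends back to a time $t_1+O(g_f)$, where it is entered with exponent $3/2$.

*Proof. Step 1: truncation.* Let $b^{(n)}(m,t)$ be the Dyson series in $g_f$ for the evolution of $b_\pm$ under (8) with field $g_f$, truncated at order $n=\lfloor\delta j\rfloor$. It is entire in $m$ and has the parity of $b_\pm$. It involves the initial data only within distance $n$ of $m$.

At the integers, the omitted terms have norm at most $\sum_{l>n}(g_fjt)^l/l!$. For fixed $\delta$, bounded $t$ and small $g_f$, this is below $e^{-2NS}$. Since $\hat U$ is a symmetric matrix,

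$$f_\pm(t)=\sum_mw(m)\,b^{(n)}(m,t/2)^2+O(e^{-2NS}).$$

*Step 2: propagation of the asymptotics.* Up to a constant, the data in Lemma 1 have the form $e^{j\Sigma_0}\mathcal A_0$. Here $\Sigma_0=(1+x)\ln(1+x)-x(1+\ln g)$, and $\mathcal A_0$ is holomorphic and uniformly convergent. Consider

$$\partial_t\Sigma=\tfrac i2\big\{x^2+g_f\big[(1-x)e^{\Sigma'}+(1+x)e^{-\Sigma'}\big]\big\},\qquad\Sigma|_{t=0}=\Sigma_0. \tag{26}$$

Its characteristics move in $x$ with speed $O(g_f)$. For complex $|g_f|\le g_0$, with $g_0$ small, it therefore has a solution on a slightly smaller domain. This solution is holomorphic in $(x,g_f)$ and equals $\Sigma_0+itx^2/2+O(g_f)$.

The substitution $b=e^{j\Sigma}\mathcal A$ turns the evolution into $\partial_t\mathcal A=g_f\Lambda\mathcal A$, where

$$\Lambda\mathcal A=\frac{ij}2\sum_\pm(1\mp x)\Big[e^{j[\Sigma(x\pm1/j)-\Sigma(x)]}\mathcal A(x\pm1/j)-e^{\pm\Sigma'(x)}\mathcal A(x)\Big].$$

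We use the standard Cauchy–Kovalevskaya estimate. If the domain is shrunk by $d\ge2/j$, then $\|\Lambda\mathcal A\|\le C\|\mathcal A\|/d$ in the supremum norm. For the $l$th term of the Picard series, with $l\le n+1$, take $d=4\delta/l$ at each of its $l$ steps. That term is bounded by

$$\frac{(Cg_0tl/\delta)^l}{l!}\|\mathcal A_0\|\le2^{-l}\|\mathcal A_0\|$$

if $g_0$ is small. Each term converges as $j\to\infty$. Hence the sum $\tilde{\mathcal A}$ of the terms with $l\le n$ converges uniformly to $\lim\mathcal A_0+O(g_f)$.

The function $e^{j\Sigma}\tilde{\mathcal A}$ solves the evolution equation up to order $g_f^{n+1}$. Its Taylor polynomial of degree $n$ in $g_f$ is therefore $b^{(n)}$. By Cauchy's estimate in $g_f$, the two differ by at most $C|e^{j\Sigma}|\,e^{Cg_0j}(2g_f/g_0)^n$. The relative error is exponentially small once $g_f$ is small enough.

We apply this to $b_\pm$ away from the imaginary axis and to $B_\pm$ in the strip, with $\delta$ small compared with $\eta$. The summand $w\,(b^{(n)})^2$ then retains the form (12). Its amplitudes change by $O(g_f)$, and its three exponents are $F(x)$, $[F(x)+F(-x)]/2$ and $F(-x)$, where

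$$F=2\Sigma(x,t/2)-(1+x)\ln(1+x)-(1-x)\ln(1-x)=F_0+O(g_f).$$

*Step 3: the height of the plateau is protected.* Equation (26) is equivalent to

$$\partial_tF=\tfrac i2x^2+ig_f\sqrt{1-x^2}\,\cosh(F'/2),\qquad F|_{t=0}=W. \tag{27}$$

The equation and its initial condition are invariant under $F(x)\mapsto-\overline{F(-\bar x)}$. By uniqueness, $F$ is purely imaginary on the imaginary axis, so $\operatorname{Re}(F-F_0)=O(g_f\xi)$.

Thus the bound $\operatorname{Re}F\le-c\xi$ on the contour of Result 3 persists. So does the dominance of the first term for small $\xi>0$. All other contour estimates are strict inequalities on compact sets. The stationary points are nondegenerate, so they persist too, and the second stays at $0$ by symmetry. The proof of Result 3 now gives (a) and (b).

For (c), the real function $\gamma(y)=F'(iy)$ remains strictly convex near $y_*$, with $\partial_t\gamma<0$. Its minimum crosses zero at a time $t_1'=t_1+O(g_f)$. In a small box adjacent to $iy_*$, $\operatorname{Re}F=\xi[\gamma(y)+O(\xi^2)]$ has a curve of interior minimizers in $y$. Along this curve it is strictly concave, with initial slope $\min\gamma$.

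For $t$ near $t_1$, the rest of the contour has $\operatorname{Re}F<0$, by continuity from $(t,g_f)=(t_1,0)$. For $t>t_1'$ the plateau calculation applies. For $t<t_1'$ the curve contains one saddle, at $\xi\asymp(t_1'-t)^{1/2}$, with height $\asymp(t_1'-t)^{3/2}$. ∎

If $I$ is chosen to contain a time with $\rho<1$ and a time with $\rho>1$, the crossings of Consequence 1 and the inequality $\mathrm{SP}/\mathcal L<1/2$ carry over. They therefore hold at nonzero final field, where $\lambda_f/h$ is finite as in the protocol of [5].

### E. Discussion and open questions

The solved quenches pass through three regimes.

(i) *Decay, $t<t_1$.* A single complex saddle dominates, and $f_+/f_-\to1$.

(ii) *Tunneling plateau, $t_1<t<t_2$.* The saddle has reached the imaginary axis, where the two wells have equal exponential weight. The rate is fixed by the tunneling action of the initial Hamiltonian.

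(iii) *Revivals, $t>t_2$.* The saddles with $k\ge1$ take over, and $f_+/f_-\to1$ again.

The step that fails in [5] is the use of $\hat{\mathcal C}\psi_+=\psi_-$ as an exact identity. Its error is exponentially small, but on the plateau the resulting correction is as large as the amplitude.

Part of the conclusion of [5] survives. For $g_f=0$, Results 1(b) and 2 show that the exponential rate of $|G_L|^2$ is never smaller than $r$. The two rates merge over a whole interval, and the crossings inside it produce no kink.

The identification of $E<E_c$ with the anomalous phase does not survive. For $g_f=0$, both $t_1$ and the kink $t_2$ precede the first minimum of $r$, at $T$. By the usual criterion [4,5], these quenches would be classed as regular, although they end below the ESQPT.

A $3/2$ law is the usual signature of two coalescing saddles. In [10] it occurs at classical caustics, where $r=0$; here it occurs at the maximum of $r$. The plateau is a pure-state effect, unlike the thermal cutoff of the rate noted in [9].

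Several questions remain open. We have not determined the rate for $g\le\sqrt{2/e}$, where inequality (22) no longer applies. The range of $g_f$ in Result 4 is not explicit. For quenches that raise the field, which include those simulated in [5], we have proved only Result 1(a).

## V. Conclusions

Below the ESQPT of the fully connected Ising model, the even and odd return amplitudes agree up to an exponentially small error. For quenches to zero field, the exponent of this error is the initial tunneling action. For $\sqrt{2/e}<g<1$ we have obtained the rate function of those quenches at all times, and it reaches exactly the scale of the error. The outcome is a plateau, entered through a continuous DPT, on which the dominant ground-state sector changes while the order parameter keeps its sign. These features persist at small nonzero field. The position of the quench relative to the critical energy therefore does not by itself decide whether the sectors can cross.
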